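# Worst-Case Optimal Data-Oblivious B-Trees for Outsourced Data

Claude

*Autonomous unpublished manuscript*

## Abstract

We give an external-memory ordered dictionary that hides its access pattern perfectly and uses $O(\log_B N)$ I/Os per operation in the worst case, provided a block holds at least $\log^6 N$ items. This is the cost of an ordinary B-tree. The structure uses linear space, needs only a constant number of blocks of private memory, never errs, and uses no random oracle or pseudorandom function.

It yields an oblivious RAM simulation whose I/O overhead meets the lower bound of Komargodski and Lin. The best previous information-theoretic bound was $O(\log_B^2 N)$, amortized and with statistical security. It also yields oblivious planar point location in $O(\log_B N)$ I/Os. Finally, we strengthen the lower bound for one-bit records to $\Omega(\log N/\log 2B)$, which is tight for blocks of one word.

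## 1 Introduction

A client who keeps her data on a rented server can encrypt it, but the server still sees which blocks she asks for. Goodrich [11] studied this problem in the external-memory model. He gave an I/O-optimal data-oblivious sorting algorithm and used it to simulate a RAM obliviously with $O(\log_{M/B}(N/B)\log N)$ amortized I/Os per access. He also asked which geometric and graph problems can be solved efficiently in this model.

His result shows that privacy adds nothing to the asymptotic cost of sorting. We show that, for wide blocks, the same is true of searching and updating an ordered set.

**Problem Statement.** The client, Alice, has a private cache of $M$ words. The server, Bob, stores blocks of $B$ words, and an *I/O* reads or writes one block [1]. Words have $\Theta(\log N)$ bits, and we write $L=\lceil\log_2 N\rceil$. Computation in the cache is free, and Alice can toss fair coins.

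Bob sees the *trace*: the address and direction of each I/O, and the operation to which it belongs. As usual, he does not see block contents. A data structure is *perfectly oblivious* if the distribution of its trace depends only on the size parameters and the number of operations.

An *ordered dictionary* holds at most $N$ items. Each item is a key and a value, of $\kappa$ words in total. The operations are predecessor search, insertion or replacement, and deletion. They arrive online, and there are at most polynomially many of them. An oblivious RAM (ORAM) is the special case in which the keys are addresses.

**Related Prior Results.** ORAM was introduced by Goldreich and Ostrovsky [10], and Goodrich and Mitzenmacher [13] adapted it to external memory. With pseudorandom functions, $O(\log N)$ overhead is achievable for one-word blocks [3], even in the worst case [4]. For wide blocks, enlarging the ratio between the levels of a hashing-based scheme gives an amortized $O(\log_B N)$ bound for arrays. That approach needs a pseudorandom function and does not support ordered search.

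Without this assumption, the known bounds are larger. Path ORAM [22] and the oblivious search trees of Wang *et al.* [23] are statistically secure. The closest previous result is Goodrich's BIOS ORAM [12], which is statistically secure and uses $O(\log_B^2 N)$ amortized I/Os with high probability. Perfect security was first achieved by Damgård *et al.* [9], and later work [6, 7] reduced its overhead to $O(\log^3N/\log\log N)$ for one-word blocks.

Larsen and Nielsen [16] proved a logarithmic lower bound for ORAM. Komargodski and Lin [15] extended it to blocks larger than the records. In our notation, they show that an ORAM for $N$ records of $\kappa$ words needs

$$\Omega\!\left(\frac{\log (N\kappa/M)}{\log (B/\kappa)}\right) \tag{1}$$

amortized I/Os when $B\ge2\kappa$, even with computational security and arbitrary encodings. Persiano and Yeo [20] give related bounds for other structures with short answers.

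**Our Results.** Our main result is a perfectly oblivious ordered dictionary that attains (1) in the worst case whenever $B\ge\kappa L^6$ (Theorem 6). For one-word items, the cost is

$$O(1+\log_B(N/M))$$

I/Os per operation. This is the square root of the bound for BIOS ORAM, with perfect security in place of statistical security and with no amortization. Keys are accessed only by comparisons. As a consequence, any decision tree of polylogarithmic depth can be searched obliviously at B-tree cost, given polylogarithmic blocks. This covers planar point location and nearest-neighbor queries (Section 4).

We also show that an oblivious array of single bits, with polynomially small error, needs $\Omega(\log N/\log 2B)$ I/Os per operation (Theorem 12). For $B=1$ this is $\Omega(\log N)$, which is tight, whereas (1) gives $\Omega(\log N/\log\log N)$.

The upper bound starts from a known principle [6, 9, 10]. Reads from a randomly permuted table reveal nothing if no slot is read twice, and dummy slots can hide whether a read is needed. Earlier schemes pay for a separate oblivious access at every node of a search path. We instead link a hierarchy of tables by fractional cascading [8], as in lookahead arrays [5], so that a search needs one node from each table.

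The difficulty is that reading a node uses it up, together with its links to the next table. We repair this by copying every node read into a log, which is indexed by the smaller tables. All stored information is combined by taking maxima, so outdated and duplicated copies are harmless. Tables can therefore be built from old portions of the log. Spreading such work over time, in the manner of Ostrovsky and Shoup [17], gives the worst-case bound.

The wide-block assumption is essential to our construction. We do not settle the information-theoretic complexity of ORAM for one-word blocks.

## 2 Charts

We store everything as step functions on the key space, which we call charts.

Keys come from a totally ordered set with extreme elements $-\infty$ and $+\infty$. A *query* $x$ is a predicate on keys that holds for $-\infty$, fails for $+\infty$, and is closed downward. We write $k\preceq x$ if it holds for $k$, and we assume Alice can evaluate it in $O(B)$ words. The query *lies in* $[k,k')$ if $k\preceq x$ and $k'\not\preceq x$. For example, a key $a$ gives the query $a$, meaning $k\le a$, and the query $a^-$, meaning $k<a$.

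A *value* is a vector $(v_0,\dots,v_H)$. Each coordinate comes from a totally ordered set with least element $\bot$, and we also write $\bot$ for the least vector. Values are compared coordinatewise, and $v\vee v'$ is their coordinatewise maximum.

A *chart* $C$ is a list of *pieces* $(k_i,v^{(i)})$ with $-\infty=k_1\le k_2\le\cdots$. Its value $C(x)$ is the value of the last piece with $k_i\preceq x$. Repeated keys are allowed, and a chart can be padded with pieces $(+\infty,\bot)$.

To form the *join* $C\vee C'$, merge the two lists stably by key. Give each piece the maximum of the latest value seen from $C$ and the latest value seen from $C'$, using $\bot$ if none has been seen. The pieces with keys $\preceq x$ form a prefix of the merged list, so

$$(C\vee C')(x)=C(x)\vee C'(x).$$

Lengths add under joins. The list of keys in a join depends only on the lists of keys in its arguments.

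The following primitives use $O(B)$ words of cache and linear space. Each makes a sequence of I/Os that depends only on the sizes of its inputs.

**Lemma 1.** *An array of $n\le N^{O(1)}$ elements of $a=O(B)$ words each can be sorted with $O((1+na/B)L)$ I/Os. It can be put in an exactly uniform random order with $O((1+na/B)L^2)$ I/Os.*

**Proof.** Group the elements into equal pages of $\Theta(B)$ words and sort each page. Apply the AKS network [2] to the pages, implementing a comparator by merging two pages and splitting the result. This is known to sort [14, §5.3.4].

To shuffle, begin with the whole array as one segment. In each round, scan the array and mark a uniform subset of size $\lfloor s/2\rfloor$ in every segment of length $s>1$. To do this, mark each element with probability equal to the number of marks remaining divided by the number of elements remaining. Then sort by segment and mark, splitting each segment in two. After $O(L)$ rounds the order is uniform, by induction on segment length. The probabilities are sampled exactly by rejection sampling in the cache, which costs no I/Os. ∎

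**Lemma 2.** *A collection of charts of public lengths, with $n\le N^{O(1)}$ pieces of $a=O(B)$ words in total, can be joined with $O((1+na/B)L^2)$ I/Os.*

**Proof.** Join the charts in pairs, in $O(L)$ rounds. Each round consists of one sort, by pair number, key, and current position, followed by one scan. ∎

**Nodes.** We cut a chart $C$ into *nodes* of $d$ consecutive pieces. Let $a_u$ be the first key of node $u$, and put $a_{u+1}=+\infty$ for the last node. Node $u$ *contains* $x$ if $x$ lies in $[a_u,a_{u+1})$. Every query is contained in exactly one node.

We store $a_{u+1}$ with node $u$. The node then defines a chart of $d+2$ pieces: first $(-\infty,\bot)$, then its own pieces, then $(a_{u+1},\bot)$. This chart equals $C$ on the queries contained in $u$ and is $\bot$ elsewhere.

## 3 A Data-Oblivious B-Tree

Assume that $B\ge\kappa L^6$ and $c_0B\le M\le N\kappa$, where $c_0$ is a sufficiently large constant. Set

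$$\beta=\lfloor (B/\kappa)^{1/6}\rfloor,\qquad \lambda=5\beta^2,\qquad T_1=2\left\lfloor \frac{M}{c_1\kappa\beta^3}\right\rfloor,\qquad T_j=\beta^{j-1}T_1,$$

where $c_1\le c_0$ is another large constant. Let $H$ be the least positive integer such that $4\lambda T_{H+2}\ge N$. Since $\beta^3T_1=\Theta(M/\kappa)$, we have

$$H\le L\le\beta,\qquad T_1\ge\beta^3,\qquad \lambda T_{H+1}=O(N),\qquad H=O\!\left(1+\frac{\log(N\kappa/M)}{\log(B/\kappa)}\right). \tag{2}$$

The third relation follows from the minimality of $H$ if $H>1$, and from $M\le N\kappa$ if $H=1$.

**Steps and Assignments.** Alice works in *steps* $t=0,1,2,\ldots$. In a step she looks up one query. She may then *assign* a payload of $O(\kappa)$ words to an interval, or two payloads to two adjacent intervals.

Coordinate $0$ of a value records an assignment as a pair (step number, payload), ordered lexicographically. Initial assignments have step number $-1$. The assignments of step $t$ form a chart $U_t$ with at most four pieces. Let $D_t(x)$ be the latest assignment covering $x$ made before step $t$. Step $t$ will return $D_t(x)$.

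We count $-\infty$ as a permanent key of the dictionary and maintain the following invariant.

> **(I)** If $k$ is a current key and $k'$ is its successor, or $+\infty$ if there is none, then all queries in $[k,k')$ have the same latest assignment. Its payload is $(k,k',z)$, where $z$ is the value stored with $k$.

Thus one step performs a predecessor search. The updates are as follows.

- To store $y$ with key $a$, look up $a$ and obtain $(k,k',z)$. Assign $(a,k',y)$ to $[a,k')$. If $k\ne a$, also assign $(k,a,z)$ to $[k,a)$.
- To delete $a$, look up $a$ and obtain $(k,k',z)$. If $k=a$, look up $a^-$ in a second step and obtain $(k'',a,z'')$. Assign $(k'',k',z'')$ to $[k'',k')$.

Both updates preserve (I). We pad every operation to exactly two steps.

**Levels and Generations.** Step $t$ appends a chart $\Lambda_t$ of exactly $\lambda$ pieces to a *log*. There are also $H$ levels on the server. Each level is replaced periodically by a new *generation*. At step $t$, put

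$$g_j=\lfloor t/T_j\rfloor,\qquad s_j=\max\{0,(g_j-1)T_j\}\quad(1\le j\le H),\qquad s_0=t.$$

Generation $g_j$ of level $j$ is *active*. We have $s_0\ge s_1\ge\cdots\ge s_H$ and $t-s_j<2T_j$.

The active generation of level $j$ represents a chart $C_j$ and has an associated *pointer chart* $P_j$, defined below. The top chart $C_H$ represents $D_{s_H}$. It uses only coordinate $0$, has one piece per key, and is padded to $\lceil N/(2\beta^2)\rceil\cdot2\beta^2$ pieces. For $0\le j<H$, let

$$C_j=P_{j+1}\ \vee \bigvee_{s_{j+1}\le t'<s_j}\Lambda_{t'}. \tag{3}$$

For $j\ge1$, this chart is fixed throughout a generation, because $g_{j+1}=\lfloor g_j/\beta\rfloor$. The ingredients of $C_0$ are kept in Alice's cache.

For $1\le j<H$, pad $C_j$ to $4\lambda T_{j+1}$ pieces and cut it into nodes of $2\beta$ pieces. Cut $C_H$ into nodes of $2\beta^2$ pieces. In both cases the number of nodes satisfies

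$$n_j\le2\lambda T_j.$$

The padding is possible because (3) contains at most $2\lambda T_{j+1}$ pieces from the log and at most $2\lambda T_{j+1}$ from $P_{j+1}$, which has one piece per node.

The $n_j$ nodes and $T_j$ dummy nodes are stored in a *table* of $n_j+T_j$ equal slots. Their order is uniformly random and is chosen independently for each table. A separate *dummy list* gives the slots of the dummies, numbered $0,\ldots,T_j-1$.

For $j\ge1$, coordinate $j$ of a value is a pair $(g,p)$, ordered lexicographically. Here $g$ is a generation, and $p$ is either a slot number or the symbol $\mathsf{spent}$, which exceeds every slot number. The pointer chart $P_j$ has one piece for each node $u$. Its key is $a_u$, its coordinate $j$ is $(g_j,\text{slot of }u)$, and its other coordinates are $\bot$. Thus $P_j(x)$ locates the node containing $x$.

A piece occupies $O(\kappa+H)=O(\kappa\beta)$ words, and a piece of $C_H$ occupies $O(\kappa)$ words. Every node therefore occupies $O(\kappa\beta^2)$ words, and every log entry occupies $O(\kappa\beta^3)$ words. Both fit in $O(1)$ blocks.

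**Performing a Step.** Given the query $x$, Alice proceeds as follows.

1. Set $v\leftarrow C_0(x)$.
2. For $j=1,\ldots,H$, read entry $t\bmod T_j$ of the dummy list of level $j$. Then:
   - If $v_j=(g_j,p)$ for a slot number $p$, read slot $p$. Let $K$ be the chart of that node, and set $v\leftarrow v\vee K(x)$. Keep a *spent copy* of $K$, in which coordinate $j$ of the node's own pieces is set to $(g_j,\mathsf{spent})$.
   - Otherwise, read the dummy slot and ignore its contents.
3. Return $v_0$, and form the chart $U_t$ of new assignments.
4. Let $\Lambda_t$ be the join of $U_t$ and the spent copies, padded to $\lambda$ pieces. Append it to the log.
5. Advance the rebuilding of each level by a fixed number of I/Os.

Before padding, the number of pieces in $\Lambda_t$ is at most

$$(H-1)(2\beta+2)+(2\beta^2+2)+4\le4\beta^2+4\le\lambda .$$

**Rebuilding in the Background.** Generation $0$ of every level is built during setup, from level $H$ downward. For $g\ge1$, generation $g$ of level $j$ is built during the steps

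$$(g-1)T_j\le t<(g-\tfrac12)T_j. \tag{4}$$

For $j<H$, Alice computes the join (3) for that generation.

For $j=H$, she joins the previous top chart, of which she keeps an unshuffled copy, with coordinate $0$ of the log entries since its snapshot. She keeps a piece only if it is the last one with its key, that key is not $+\infty$, and its payload begins with that key. By (I), this leaves one piece per key of the dictionary. One sort brings these pieces to the front.

In either case, she cuts the chart into nodes, adds the dummies, numbers them all, and shuffles. A scan then extracts each node's number, first key, and slot. Sorting these by number gives the pointer chart and the dummy list. For level $1$, she also loads the pointer chart into her cache.

**Lemma 3.** *The rebuilding can follow schedule (4) with $O(1)$ I/Os per level per step, at addresses independent of the data. The structure occupies $O(N\kappa/B)$ blocks and fits in a cache of $M$ words.*

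**Proof.** First we check that the inputs are ready. Generation $g$ of level $j$ needs only log entries from steps before $(g-1)T_j$. If $j<H$, it also needs the pointer chart of generation $g'=\lfloor g/\beta\rfloor$ of level $j+1$. If $g'=0$, this exists from setup. Otherwise it is complete by step

$$(g'-\tfrac12)\beta T_j\le(g-\beta/2)T_j\le(g-1)T_j.$$

It suffices to keep two generations per level and the last $2T_H$ log entries, all in fixed, cyclically reused regions.

For $j<H$, the arrays involved have $O(\lambda T_{j+1}\cdot\kappa\beta)=O(\kappa\beta^4T_j)$ words. The same bound holds for $j=H$, since $N\le4\lambda T_{H+2}$. By Lemmas 1 and 2, the build takes

$$O\big((1+\kappa\beta^4T_j/B)L^2\big)=O(L^2+\kappa\beta^6T_j/B)=O(T_j)$$

I/Os in a fixed sequence. Spreading these over $T_j/2$ steps costs $O(1)$ per step. A suspended build keeps its $O(B)$ words of state on the server, so only one build occupies the cache at a time.

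The levels below $H$ have geometrically increasing sizes, whose sum is $O(\kappa\beta^4T_{H-1})=O(\kappa\lambda T_{H+1})$. The top level uses $O(\kappa N+\kappa\beta^2T_H)$ words, and the log uses $O(\kappa\beta^3T_H)$. By (2), each of these is $O(N\kappa)$. Rounding to blocks adds $O(H)=O(N\kappa/B)$ blocks.

The cache holds the last $2T_1$ log entries, two pointer charts of level $1$, and $O(B)$ words of work space. This is $O(\kappa\beta^3T_1+B)$ words, which is at most $M$ for suitable $c_1$ and $c_0$. ∎

The next lemma is the core of the analysis.

**Lemma 4.** *At each level, step $t$ reads the node containing $x$ if that node has not yet been read in the active generation. Otherwise it reads a dummy. The step returns $D_t(x)$.*

**Proof.** We use induction on $t$. By the induction hypothesis, (I) holds through the earlier steps.

Joining charts and copying nodes never move information from one query to another. Consequently, every value at $x$ in a chart used by step $t$ has these two properties:

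- Coordinate $0$ is $\bot$ or an earlier assignment covering $x$.
- For $j\ge1$, coordinate $j$ is $\bot$ or a pair $(g,p)$ with $g\le g_j$. If $g=g_j$, then either $p$ is the slot of the node containing $x$, or $p=\mathsf{spent}$ and that node was read in an earlier step.

The bound $g\le g_j$ holds because an active chart involves only an active pointer chart and earlier log entries. Since every assignment appears in the log entry of its own step, the rebuilding procedure also gives $C_H$ the value $D_{s_H}$, as intended.

We show by induction on $j$ that, once level $j$ has been processed,

$$v\ge C_i(x)\quad\text{for all }i\le j. \tag{5}$$

This is immediate for $j=0$. Suppose it holds for $j-1$. The intervals $[s_{i+1},s_i)$, for $i<j$, partition $[s_j,t)$. By (3),

$$v\ge P_j(x)\qquad\text{and}\qquad v\ge\Lambda_{t'}(x)\quad\text{for all }s_j\le t'<t. \tag{6}$$

Let $u$ be the active node of level $j$ containing $x$.

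If $u$ has not been read, the first inequality in (6) and the second property above force $v_j=(g_j,\text{slot of }u)$. Alice reads $u$ and joins $C_j(x)$ into $v$.

If $u$ was read at step $t'$, then $t'\ge g_jT_j\ge s_j$. The entry $\Lambda_{t'}$ includes a spent copy of the whole node. Thus $\Lambda_{t'}(x)\ge C_j(x)$, and its coordinate $j$ is $(g_j,\mathsf{spent})$. By (6), Alice already has $v\ge C_j(x)$ and $v_j=(g_j,\mathsf{spent})$. She reads a dummy.

This proves (5). At the end, $v$ dominates $C_H(x)$ and $\Lambda_{t'}(x)$ for all $s_H\le t'<t$. Hence $v_0\ge D_t(x)$, and the first property gives equality. ∎

**Lemma 5.** *The structure is perfectly oblivious.*

**Proof.** Apart from the table reads in line 2 of a step, all I/Os follow a fixed sequence. Each table is read exactly once per step while it is active.

The lists of keys in all charts, and the numbers of the nodes read, are determined by the initial data and the operations. This follows by induction on time. Indeed, the keys of a join depend only on the keys being joined, the keys of $C_H$ are those of the dictionary, and Lemma 4 determines which nodes are read and copied. In particular, none of these choices depends on a table's permutation.

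By Lemma 4, no real node is read twice. No dummy is read twice either, since the indices $t\bmod T_j$ are distinct within a generation. Each read therefore reveals the image of a previously unused node number under an independent uniform permutation. Conditioned on the trace so far, that image is uniform among the unread slots of its table.

This rule generates the trace using only the size parameters. It applies even when the operations are chosen in response to the earlier trace. ∎

A step makes $O(1)$ I/Os per level and $O(1)$ for the log. Together with (2), this gives our main theorem.

**Theorem 6.** *Suppose that $B\ge\kappa\lceil\log N\rceil^6$ and $c_0B\le M\le N\kappa$. There is a perfectly oblivious ordered dictionary for $N$ items of $\kappa$ words that is always correct, occupies $O(N\kappa/B)$ blocks, and performs every operation in*

$$O\!\left(1+\frac{\log(N\kappa/M)}{\log(B/\kappa)}\right)$$

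*I/Os in the worst case. It can be set up obliviously from given items with $O((N\kappa/B)\log^2N)$ I/Os.*

We have not optimized the exponent $6$. Replacing AKS by Batcher's network [14] changes it to $7$, with $\beta=\lfloor(B/\kappa)^{1/7}\rfloor$.

## 4 RAM Simulation and Geometric Searching

**RAM Simulation.** Use addresses as keys, and treat an absent key as a cell containing zero.

**Corollary 7.** *If $B\ge\lceil\log N\rceil^6$ and $c_0B\le M\le N$, a RAM with $N$ words can be simulated with perfect obliviousness using $O(1+\log_B(N/M))$ I/Os per access in the worst case.*

By (1), this is optimal for all these values of $B$ and $M$. It remains optimal if amortization and computational security are allowed. For $B=N^{\Omega(1)}$, the worst-case overhead is constant.

**Decision Trees.** Running a search algorithm through Corollary 7 would multiply its cost by the overhead. For decision trees this is unnecessary.

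Consider a binary decision tree with $N$ leaves and depth at most $\Delta$. Each internal node holds a test of $O(1)$ words, and each leaf holds an answer of $O(1)$ words. Give each leaf a key consisting of the tests and outcomes along its path. These keys have $O(\Delta)$ words, and we order them from left to right by their outcome strings.

An input $q$ defines the query that holds for all leaves up to and including the leaf reached by $q$. Alice can evaluate this query from a leaf's key alone, by applying its tests to $q$ in order. If all outcomes agree, the leaf is the one reached by $q$. Otherwise, the leaf precedes the one reached by $q$ exactly when its path goes left at the first disagreement. A predecessor search therefore returns the answer for $q$. Theorem 6, with $\kappa=O(\Delta)$, gives the following.

**Theorem 8.** *Let $c$ be a sufficiently large constant, and suppose that $B\ge c\Delta\log^6N$ and $M\ge c_0B$. A decision tree with $N$ leaves and depth at most $\Delta$ can be stored in $O(\lceil N\Delta/B\rceil)$ blocks and evaluated with perfect obliviousness in $O(1+\log N/\log(B/\Delta))$ worst-case I/Os.*

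**Point Location.** Eppstein *et al.* [24] give data-oblivious algorithms for batched geometric problems. Theorem 8 handles online queries.

For a planar straight-line subdivision with $n$ edges, Preparata's trapezoid method [21] gives a point-location decision tree with $O(n\log n)$ leaves and depth $O(\log n)$. Each test compares the point with a line. Alice builds this tree when preparing her data, and uses these bounds as the public size parameters. Applying the same method to a Voronoi diagram answers nearest-neighbor queries.

**Corollary 9.** *If $B\ge c\log^7 n$ and $M\ge c_0B$, planar point location and planar nearest-neighbor queries can be answered with perfect obliviousness in $O(1+\log_B n)$ worst-case I/Os, using $O(\lceil(n/B)\log^2n\rceil)$ blocks.*

## 5 A Lower Bound for One-Bit Records

Bound (1) suggests that records shorter than a word might be cheaper to access, since a block holds more of them. We show that they are not. The reason is that the *addresses* written must also be remembered.

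Our proof uses the information-transfer method [16, 18], with intervals of large branching factor as in [15]. It also uses a separating set, a device employed by Pătraşcu and Thorup [19].

Consider an array of $N$ bits, initially zero, with online operations $\mathrm{set}(x)$ and $\mathrm{get}(x)$. Let $B\le M\le N^{1/8}$, with $N$ sufficiently large. Alice may encode her data arbitrarily and may consult a private random tape for free. We require only the following.

- On every fixed sequence, each $\mathrm{get}$ errs with probability at most $N^{-1/4}$.
- No efficient test distinguishes the traces of two sequences of equal length with advantage greater than $1/4$.

**Windows and Epochs.** Let $C$ be a large constant and let $\gamma$ be a small one. Choose an even integer $\chi\in[CB,CB+2]$, and put

$$h=\lfloor\log_\chi(\sqrt N/M)\rfloor=\Theta(\log N/\log2B),\qquad n=M\chi^h.$$

Then $1\le h\le L$. For $0\le i\le h$, divide a sequence of $n$ operations into *$i$-intervals* of length $M\chi^i$.

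A *window* $R$ is an $i$-interval, with $i<h$, in the second half of its parent $(i+1)$-interval. Its *epoch* $E$ is the part of the parent preceding it. Write $r=|R|$ and $T=|E|$. Then $M\le r\le2T/\chi$ and $T\le\sqrt N$.

An I/O in $R$ is *charged* to $R$ if the preceding I/O to the same block was in $E$. An I/O is charged to at most one window, because the two I/Os determine the smallest interval containing both.

Suppose, for a contradiction, that $n$ repetitions of $\mathrm{get}(0)$ use at most $\gamma hn$ expected I/Os. Put $\eta=24\gamma$, and assume $\eta\le1/8$.

**Lemma 10.** *There is a window $R$ such that, on every sequence of $n$ operations, the following all hold with probability at least $1/2$. At most $\eta r$ I/Os are charged to $R$, at most $\eta Lr$ occur in $R$, and at most $\eta LT$ occur in its epoch.*

**Proof.** Call these three counts $Z$, $Q$, and $U$. On the repeated sequence, choose $i$ uniformly and then choose a uniform window among the $i$-intervals.

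For each $i$, the windows cover half of the operations. Since no I/O is charged twice, the expectation of $Z/r$ is at most $2\gamma$. The expectations of $Q/r$ and $U/T$ are each at most $2\gamma h$; for the latter, note that an epoch is at least half of its parent interval.

Some window therefore has

$$\mathbb E\!\left[\frac Zr+\frac Q{Lr}+\frac U{LT}\right]\le6\gamma.$$

By Markov's inequality, the three bounds hold with probability at least $3/4$. They can be tested efficiently from the trace, so they hold with probability at least $1/2$ on any other sequence. ∎

Fix this window. Choose a uniform $T$-element set $X$ of addresses. Perform $\mathrm{set}$ on its elements during $E$. During $R$, perform $\mathrm{get}(y_1),\ldots,\mathrm{get}(y_r)$, with the $y_i$ independent and uniform in $X$. All other operations are $\mathrm{get}(0)$.

Choose $k$ uniformly from $\{1,\ldots,r\}$, and consider the state just before the $k$th operation of $R$. Call an address $y$ *cheap* if running $\mathrm{get}(y)$ from this state makes at most $8\eta L$ I/Os, none of them charged. Let $X^*$ be the set of cheap members of $X$ that receive answer $1$. Let $F$ be the set of nonmembers that receive answer $1$.

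**Lemma 11.** *With probability at least $1/6$, all of the following hold:*

1. *The epoch makes at most $\eta LT$ I/Os.*
2. *The first $k-1$ operations of $R$ make at most $\eta Lr$ I/Os, of which at most $\eta r$ are charged.*
3. *$|X^*|\ge T/8$ and $|F|\le20N^{3/4}$.*

**Proof.** On the event in Lemma 10, at most a fraction $\eta+1/8\le1/4$ of the operations in $R$ fail to be cheap. Thus conditions 1 and 2 hold and $y_k$ is cheap with probability at least $3/8$.

Given $X$, the tape, $k$, and the preceding operations, conditions 1 and 2 are determined and $y_k$ is uniform in $X$. If $I$ is the indicator of those conditions, then

$$\mathbb E[I\cdot|X^*|/T]\ge3/8-N^{-1/4}.$$

It follows that $I=1$ and $|X^*|\ge T/8$ with probability at least $1/4-N^{-1/4}$.

Finally, $\mathbb E|F|\le N^{3/4}$, so the bound on $F$ fails with probability at most $1/20$. ∎

**The Encoding.** Fix a random tape for which Lemma 11 holds with probability at least $1/6$. Whenever its conditions hold, we write down a message with four parts:

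1. The number $k$ and the addresses $y_1,\ldots,y_{k-1}$.
2. The cache at the end of $E$.
3. The blocks charged during the first $k-1$ operations of $R$, with their addresses and their contents at the end of $E$.
4. The index of a set $S$ of block addresses, chosen as follows.

Let $W$ consist of the blocks accessed in $E$ but not listed in part 3. Let $V$ consist of the blocks accessed by the first $k-1$ operations of $R$, or by $\mathrm{get}(y)$ for some $y\in X^*$. The sets $W$ and $V$ are disjoint, since the first access in $R$ to a block of $W$ would be charged. Their total size is at most $s=\lfloor10\eta LT\rfloor$. We choose $S$ to contain $W$ and avoid $V$.

A random set of addresses separates a given such pair with probability at least $2^{-s}$. There are $2^{O(sL)}$ pairs, so some fixed family of $O(2^s(sL+1))$ sets separates them all. Part 4 therefore needs $s+O(L)$ bits.

Since $M\le r\le2T/(CB)$, the length of the whole message is

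$$O(rL+ML+\eta rBL+\eta TL)=O((1/C+\eta)TL).$$

For large $C$ and small $\gamma$, this is at most $TL/64$.

A decoder can compute the state before $E$, since the tape and the earlier operations are fixed. From the message, it also knows the contents at the end of $E$ of every block outside $S$. Each such block is either untouched in $E$ or listed in part 3.

The decoder replays the first $k-1$ operations of $R$. It then tries $\mathrm{get}(y)$ from the resulting state for every address $y$, abandoning a trial if it accesses $S$. Every completed trial is faithful. Hence the set $Y$ of addresses for which it obtains answer $1$ satisfies

$$X^*\subseteq Y\subseteq X\cup F.$$

In particular, $|Y|\le21N^{3/4}$ and $|X\cap Y|\ge T/8$.

For a fixed set $Y$ of this size, a uniform $T$-element set has at least $T/8$ members in $Y$ with probability at most

$$2^T(21N^{-1/4})^{T/8}=2^{-TL/32+O(T)}.$$

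Each message determines one set $Y$. A union bound over the messages shows that the conditions of Lemma 11 hold with probability at most $2^{-TL/64+O(T)}$. This is less than $1/6$ for large $N$, a contradiction. We have proved the following.

**Theorem 12.** *Let $B\le M\le N^{1/8}$. Any online array of $N$ bits with error at most $N^{-1/4}$ and distinguishing advantage at most $1/4$ requires $\Omega(\log N/\log2B)$ expected amortized I/Os per operation. This holds with arbitrary encodings and a free private random tape.*

The bound is attained for $B=O(1)$ by OptORAMa [3], and for $B\ge\lceil\log N\rceil^6$ and $M\ge c_0B$ by Corollary 7.

## 6 Conclusion

With polylogarithmically wide blocks, an ordered dictionary can hide its access pattern perfectly at the worst-case I/O cost of a B-tree. The resulting RAM simulation is optimal, and pseudorandom functions cannot improve it asymptotically.

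Narrow blocks remain open. Our construction copies a whole search path into the log at every step, and wide blocks are what make processing these copies affordable. We do not know whether $O(\log N)$ overhead is possible with information-theoretic security when both the blocks and the cache have constant size. It would also be interesting to obtain linear space, or updates, for oblivious point location.
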